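\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Forget}{Forget}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Fib}{\mathsf{Fib}}
\renewcommand{\Vec}{\mathsf{Vec}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
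\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}
\title{Harish-Chandra theory for centers of Fibonacci--Hecke fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Liu recently constructed fusion categories $\cC_n$ whose Grothendieck rings are the Hecke algebras of the symmetric groups at $q=(3+\sqrt5)/2$. We classify the simple objects of the Drinfeld center $Z(\cC_n)$ for every $n$. Although $q$ is irrational, the answer has the same form as the character theory of $GL_n(\mathbb F_q)$. Simple objects correspond to partition-valued functions on a set of cuspidal objects, which we count, and their dimensions are given by Green's degree formula. As an application, we reduce the modular data of all these centers to one block in each degree, and we compute the unipotent rows of the $S$-matrices.
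\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The extension theory of \cite{ENO10} builds a fusion category $\cD$ from a subcategory $\cC$ and a finite group $G$. It also controls the center, since $Z(\cD)$ is the $G$-equivariantization of the relative center $Z_\cC(\cD)$ \cite{GNN09}. Jones, Morrison, Penneys, and Plavnik \cite{JMPP} use this description to decide when a braided enrichment $\cV\to Z(\cC)$ lifts to $\cD$. When $\cD$ has no grading, the center itself becomes the main difficulty. For exotic fusion categories, it has been computed in individual cases, such as the extended Haagerup categories \cite{MW17,GM17}, and for quadratic families, such as the Haagerup--Izumi categories \cite{Izu01,EG11,GSY26}.

He and Liu \cite{HL26} recently found fusion categories of a new kind. For each finite simply laced Coxeter system $(W,S)$, they construct a fusion category with simple objects $T_w$ for $w\in W$ and fusion rules
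\begin{equation}\label{eq:FusionRules}
T_s\otimes T_w\cong
\begin{cases}
T_{sw}&\text{if }\ell(sw)>\ell(w),\\
T_{sw}\oplus T_w&\text{if }\ell(sw)<\ell(w),
\end{cases}
\qquad\qquad s\in S.
\end{equation}
Type $A_1$ is the Fibonacci category, and type $A_2$ goes back to \cite{IMP16,Liu15}. These categories have no non-trivial gradings or invertible objects.

In this article, we study their centers when $W$ is the symmetric group $\fS_n$. Throughout,
$$
\varphi:=\frac{1+\sqrt5}{2},\qquad q:=\varphi^2,\qquad \{n\}:=\varphi^n-\varphi^{-n}.
$$
For a partition $\lambda$, we write $h(x)$ for the hook length of a box $x\in\lambda$, and $b(\lambda):=\sum_i\binom{\lambda_i}{2}$.

\begin{thm}\label{thm:Main}
Let $\cC_n$ be any complex fusion category with the fusion rules \eqref{eq:FusionRules} for $W=\fS_n$. There is a graded set $\cP=\coprod_{d\geq1}\cP_d$ of \emph{cuspidal objects}, whose cardinal numbers are determined by
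\begin{equation}\label{eq:Count}
\sum_{d\mid m}d\,|\cP_d|=q^m+q^{-m}-2\qquad\qquad\forall\, m\geq 1,
\end{equation}
with the following properties. We write $|\pi|=d$ for $\pi\in\cP_d$.
\begin{enumerate}
\item The simple objects $X_\bl$ of $Z(\cC_n)$ are in bijection with the functions $\bl$ from $\cP$ to partitions such that $\sum_\pi|\pi|\,|\bl(\pi)|=n$. In particular,
$$
1+\sum_{n\geq1}\operatorname{rank}Z(\cC_n)\,t^n=\prod_{k\geq1}\frac{(1-t^k)^2}{1-3t^k+t^{2k}}.
$$
\item Their dimensions are
\begin{equation}\label{eq:Green}
\FPdim(X_\bl)=\prod_{i=1}^n(q^i-1)\prod_{\pi\in\cP}\frac{q^{|\pi|\,b(\bl(\pi))}}{\prod_{x\in\bl(\pi)}\big(q^{|\pi|h(x)}-1\big)}.
\end{equation}
\end{enumerate}
\end{thm}

When $q$ is a prime power, \eqref{eq:Green} is Green's formula for the degrees of the irreducible characters of $GL_n(\mathbb F_q)$ \cite{Gre55}, \cite[IV.6]{Mac95}. In that setting, the right hand side of \eqref{eq:Count} is $q^m-1=|\mathbb F_{q^m}^\times|$, while ours is the order of $\bbZ[\varphi]/(q^m-1)$. Thus the modular categories $Z(\cC_n)$ behave like representation categories of general linear groups over a field with $\varphi^2$ elements.

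The summands of the canonical Lagrangian algebra, which we call \emph{unipotent}, and their dimensions can be read off from Ostrik's theorem on formal codegrees \cite{Ost15}. There is one for each partition of $n$, whereas the rank of $Z(\cC_n)$ grows exponentially. As far as we know, the remaining objects had not been determined for general $n$.

The classification comes from a substitute for the equivariantization theorem of \cite{GNN09}, which applies to the ungraded inclusions $\cC_a\boxtimes\cC_b\subset\cC_{a+b}$. Let $\Lambda$ be the ring of symmetric functions. For the next two theorems, we normalize $\cC_n$ to be pseudo-unitary by a Galois conjugation.

\begin{thm}\label{thm:Hopf}
Induction and restriction along these inclusions make $R:=\bigoplus_{n\geq0}K_0(Z(\cC_n))$ a Hopf algebra. There is an isomorphism $R\cong\bigotimes_{\pi\in\cP}\Lambda$ which sends $X_\bl$ to the product of Schur functions $\prod_\pi s^\pi_{\bl(\pi)}$. The object of $Z(\cC_n)$ induced from $T_c$, for $c=s_1\cdots s_{n-1}$, is the multiplicity free sum of those $X_\bl$ for which each $\bl(\pi)$ has at most one row.
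\end{thm}

In particular, branching along these inclusions follows the Littlewood--Richardson rule. We write $p_k^\pi$ for the $k$-th power sum in the factor labelled by $\pi$, and $u$ for the unique element of $\cP_1$.

\begin{thm}\label{thm:Modular}
The modular matrices $\sS,\sT$ of the categories $Z(\cC_n)$ act on $R\otimes\bbC$ by Hopf algebra automorphisms. Hence they are determined by their restrictions to the spaces $P_n:=\operatorname{span}\{p_k^\pi: k|\pi|=n\}$. Moreover:
\begin{enumerate}
\item The twist of $X_\bl$ is $\prod_\pi\theta_\pi^{|\bl(\pi)|}$, where $\theta_\pi$ is the twist of $\pi$.
\item The rows of $\sS$ indexed by unipotent objects are determined by
$$
\sS\,p_n^u=\frac{(-1)^{n-1}}{\{n\}}\sum_{k|\pi|=n}|\pi|\,p_k^\pi.
$$
\item For every $m\geq1$, there are algebraic integers $a_1,\dots,a_m$ such that
$$
\sum_{k|\pi|=n}|\pi|\,\theta_\pi^{km}=(-1)^{n-1}\{n\}\,(a_1^n+\cdots+a_m^n)\qquad\qquad\forall\,n\geq1.
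$$
\end{enumerate}
\end{thm}

We do not determine the individual twists $\theta_\pi$ or the remaining entries of $\sS|_{P_n}$; see Remark \ref{rem:Weil} for what we expect. We also leave types $D$ and $E$ open, although \S\ref{sec:Uniqueness} and the Mackey formula of \S\ref{sec:HC} apply to them.

The outline of the proof is borrowed from Zelevinsky's treatment of $GL_n(\mathbb F_q)$ \cite{Zel81}, and our multiplicity one theorem adapts the anti-involution argument of Gelfand and Graev \cite{GG62}. The classical theory also relies on unipotent subgroups, and on a count of conjugacy classes, neither of which is available here. We replace both by the object induced from the Coxeter element, a choice suggested by Steinberg's cross-section of the regular classes \cite{Ste65}. In \S\ref{sec:GG}, we show that its endomorphism algebra is commutative, with dimension the Fibonacci number $F_{2n}$. In \S\ref{sec:Classification}, this turns out to determine both the number of cuspidal objects and all dimensions. We work out the first cases in \S\ref{sec:Examples}, and we prove Theorem \ref{thm:Modular} in \S\ref{sec:Modular}.

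%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

We work over $\bbC$ and refer to \cite{EGNO15} for tensor categories. We take monoidal categories to be strict, often omit $\otimes$, and write $\cC(a\to b)$ for hom spaces. The functor $\Forget:Z(\cC)\to\cC$ has a two-sided adjoint $I$. The relative center with respect to $\cA\subseteq\cC$ is $Z_\cA(\cC)$. Grothendieck groups carry the form $\langle\,\cdot\,,\cdot\,\rangle$ for which the simple objects are orthonormal. Pseudo-unitary categories carry their positive spherical structure, so that $\dim=\FPdim$.

\subsection{Fibonacci--Hecke categories}

Let $(W,S)$ be a finite Coxeter system with $m_{st}\in\{2,3\}$ for $s\neq t$. We write $sw>w$ when $\ell(sw)>\ell(w)$, and we use \cite[Ch.~2]{GP00} for standard facts on parabolic subgroups $W_J$ and their cosets.

\begin{thm}[{\cite[Thm.~1.3]{HL26}}]
There is a complex fusion category with simple objects $\{T_w\}_{w\in W}$, unit $T_1$, and fusion rules \eqref{eq:FusionRules}.
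\end{thm}

This is the only result of \cite{HL26} that we use. The Grothendieck ring is the Hecke algebra of $W$ with quadratic relation $T_s^2=1+T_s$. Hence the mirror image of \eqref{eq:FusionRules} holds, $T_w^*\cong T_{w^{-1}}$, and $\FPdim(T_w)=\varphi^{\ell(w)}$.

Each $T_s$ generates either the unitary Fibonacci category $\Fib$ or its Galois conjugate \cite{Ost03}, so its squared norm is $q^{\pm1}$. Squared norms multiply along reduced words, so the relation $T_sT_tT_s\cong T_tT_sT_t$ forces the same sign on adjacent nodes. Thus for $W=\fS_n$, some Galois conjugate of the category is pseudo-unitary. Galois conjugation does not affect the assertions of Theorem \ref{thm:Main}, so we make the following definition.

\begin{defn}
A \emph{Fibonacci--Hecke category} of type $W$ is a pseudo-unitary fusion category $\cC$ with simple objects labelled by $W$ and fusion rules \eqref{eq:FusionRules}. For $J\subseteq S$, the \emph{parabolic subcategory} $\cC_J$ is spanned by the $T_w$ with $w\in W_J$.
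\end{defn}

\subsection{Positive self-adjoint Hopf algebras}

Let $R=\bigoplus_{n\geq0}R_n$ be a graded ring with $R_0=\bbZ$. Suppose each $R_n$ has a finite distinguished $\bbZ$-basis, declared orthonormal, and that the structure constants are non-negative. If the adjoint $m^*:R\to R\otimes R$ of the multiplication is a ring homomorphism, $R$ is called a \emph{PSH-algebra}. An element $p$ is \emph{primitive} if $m^*p=p\otimes1+1\otimes p$.

\begin{thm}[{\cite[Thms.~2.2 and 3.1]{Zel81}}]\label{thm:Zelevinsky}
Let $R$ be a PSH-algebra, and let $\cP$ be the set of primitive basis elements. There is an isomorphism of Hopf algebras $R\cong\bigotimes_{\pi\in\cP}\Lambda$ which takes $\pi$ to $s^\pi_{(1)}$ and the distinguished basis to the products of Schur functions. It is unique up to transposing all partitions in some of the factors.
\end{thm}

The power sums $p_k^\pi$ are primitive and freely generate $R\otimes\bbC$. We will use the identity $\sum_ks_{(k)}t^k=\exp\sum_kp_kt^k/k$, together with other standard facts from \cite[Ch.~I]{Mac95}.

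%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalences between Fibonacci--Hecke categories}\label{sec:Uniqueness}

We need to identify the parabolic subcategories of different $\cC_n$ coherently. The following proposition does this.

\begin{prop}\label{prop:Unique}
Between any two Fibonacci--Hecke categories of type $W$, there is a tensor equivalence which preserves the labels of the simple objects. It is unique up to a unique monoidal natural isomorphism.
\end{prop}

Uniqueness of the tensor structure is also addressed in \cite{HL26}, and in rank two in \cite{IMP16}, and we claim no novelty for it. We include a proof of the precise statement that we use. It follows Ocneanu's idea of recovering a category from a connection.

\subsection{Crossings and gauges}

Let $\tau$ be the non-trivial simple object of $\Fib$. We use the standard trivalent bases, in which all $F$-symbols are $1$ except for the $2\times2$ matrix $F^{\tau\tau\tau}_\tau$. Every tensor autoequivalence of $\Fib$ is isomorphic to the identity in a unique way. Fix a Fibonacci--Hecke category $\cC$ and tensor functors $\iota_s:\Fib\to\cC$ with $\iota_s(\tau)=T_s$.

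For $s,r\in S$, consider a double coset $\langle s\rangle x\langle r\rangle$ with shortest element $x$. Either it is \emph{regular}, with four elements and $\ell(sxr)=\ell(x)+2$, or it is \emph{singular}, with two elements $x$ and $sx=xr$. In the singular case, $T_x$ and $T_{sx}$ span a $\Fib$--$\Fib$ bimodule which is free on $T_x$ on each side, and so comes from an autoequivalence of $\Fib$. Hence there is a unique \emph{crossing}
$$
\kappa_x:T_sT_x\xrightarrow{\ \cong\ }T_xT_r
$$
whose iterates intertwine $\iota_s(f)\otimes\id$ with $\id\otimes\iota_r(f)$ for all morphisms $f$ between tensor powers of $\tau$. By uniqueness, crossings are preserved by tensor equivalences which intertwine the $\iota_s$. For the same reason, a composite of crossings $T_sT_xT_y\to T_xT_{s'}T_y\to T_xT_yT_r$ is again a crossing when $\ell(xy)=\ell(x)+\ell(y)$.

\begin{defn}
A \emph{gauge} is a choice of isomorphisms $\lambda_{s,w}:T_sT_{sw}\to T_w$ whenever $sw<w$, and $\rho_{w,r}:T_{wr}T_r\to T_w$ whenever $wr<w$. When both inequalities hold, define
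$$
\varepsilon^w_{s,r}:T_sT_{sw}\to T_{wr}T_r,
\qquad
\varepsilon^w_{s,r}:=
\begin{cases}
\kappa_{sw}&\text{if }sw=wr,\\
(\lambda_{s,wr}\otimes\id)\circ(\id\otimes\rho_{sw,r})^{-1}&\text{otherwise.}
\end{cases}
$$
The gauge is \emph{flat at $w$} if for all such $s$ and $r$,
\begin{equation}\label{eq:Flat}
\lambda_{s,w}=\rho_{w,r}\circ\varepsilon^w_{s,r}.
\end{equation}
\end{defn}

For each $s$, a gauge identifies $\cC$ with a direct sum of copies of the regular left $\Fib$-module, and similarly on the right. This gives a basis vector for each summand of $T_sT_y$ and of $T_yT_r$. If \eqref{eq:Flat} holds, then in these bases, the bimodule spanned by $\langle s\rangle w\langle r\rangle$ has the associators of $\Fib\boxtimes\Fib$ in the regular case, and those of $\Fib$ in the singular case.

\begin{lem}\label{lem:Flat}
There is a gauge which is flat at every $w\in W$.
\end{lem}
\begin{proof}
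We choose the gauge by induction on $\ell(w)$, using identities when $w\in S$. Suppose it is flat at all elements shorter than $w$. Then \eqref{eq:Flat} can be solved at $w$ if and only if, for all left descents $s\neq t$ of $w$, the map $(\varepsilon^w_{t,r})^{-1}\varepsilon^w_{s,r}$ is independent of the right descent $r$. Write $w=\Delta y$, where $\Delta$ is the longest element of $W_{\{s,t\}}$ and $y$ is shortest in its $W_{\{s,t\}}$-coset.

\medskip\noindent\underline{Case 1: $y\neq1$.}
The regular instances of \eqref{eq:Flat} say that the $\lambda$'s commute with the $\rho$'s. Hence for reduced products $x_1x_2$ shorter than $w$, the $\lambda$'s and the $\rho$'s give the same isomorphism $T_{x_1}T_{x_2}\cong T_{x_1x_2}$, and these isomorphisms are associative. We suppress them. Put $\beta:=\lambda_{t,\Delta}^{-1}\lambda_{s,\Delta}$. We claim that $(\varepsilon^w_{t,r})^{-1}\varepsilon^w_{s,r}=\beta\otimes\id_{T_y}$.

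If $yr<y$, both double cosets are regular. The composite is then $\lambda_{t,wr}^{-1}\lambda_{s,wr}\otimes\id_{T_r}$, which is $\beta\otimes\id$ by associativity. If $yr>y$, then $yr$ is not shortest in its coset, as $wr<w$. By Deodhar's lemma, $yr=s'y$ with $s'\in\{s,t\}$. Now
$$
\varepsilon^w_{s,r}=(\id_{T_{\Delta s'}}\otimes\kappa_y)\circ(\varepsilon^\Delta_{s,s'}\otimes\id_{T_y}).
$$
In the singular case this holds because crossings compose, and in the regular case it follows from flatness at $s'y=yr$. The same formula holds for $t$, so the claim follows from flatness at $\Delta$.

\medskip\noindent\underline{Case 2: $w=\Delta$.}
There are four equations \eqref{eq:Flat}. Solve all of them except the one for the singular double coset $\{t\Delta,\Delta\}$ with left letter $t$. Call its right letter $r$, and let $\zeta$ be the coefficient of the associator $(T_tT_{t\Delta})T_r\to T_t(T_{t\Delta}T_r)$ on the summand $T_\Delta$. Rescaling $\rho_{\Delta,r}$ rescales $\zeta$ by the same factor or its inverse, so the remaining equation holds if and only if $\zeta=1$.

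Set $v:=\Delta$ if $m_{st}=2$ and $v:=ts$ if $m_{st}=3$. The space $\cC(T_\Delta T_\Delta\to T_v)$ is one dimensional. A reduced word $\mathbf a$ for $\Delta$ gives a basis vector, by multiplying the second factor on the left one letter at a time. A reduced word $\mathbf b$ gives another, by multiplying the first factor on the right. Their ratios $z_{\mathbf{ab}}$ satisfy
\begin{equation}\label{eq:RankOne}
z_{\mathbf{aa}}\,z_{\mathbf{a'a'}}=z_{\mathbf{aa'}}\,z_{\mathbf{a'a}},
\end{equation}
where $\mathbf a,\mathbf a'$ are the two reduced words.

We compute $z_{\mathbf{ab}}$ by reassociating one pair of letters at a time. It is a sum over arrays of elements of $W$ which end in $v$. A step down is a summand of a left multiplication, a step across is a summand of a right multiplication, and each square contributes an associator coefficient. In a regular square, opposite steps must either both move or both stay. In each case, exactly one array contributes. For $m_{st}=2$, the four arrays are
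$$
\begin{matrix}1&s&\Delta\\ s&\underline s&\Delta\\ \Delta&\Delta&\Delta\end{matrix}
\qquad\quad
\begin{matrix}1&t&\Delta\\ t&t&\Delta\\ \Delta&\Delta&\Delta\end{matrix}
\qquad\quad
\begin{matrix}1&t&\Delta\\ \underline s&\Delta&\Delta\\ \Delta&\Delta&\Delta\end{matrix}
\qquad\quad
\begin{matrix}1&\underline s&\Delta\\ t&\Delta&\Delta\\ \Delta&\Delta&\Delta\end{matrix}
$$
in the order of \eqref{eq:RankOne}, and for $m_{st}=3$ they are
$$
\begin{matrix}1&s&st&\Delta\\ s&s&\underline{st}&\Delta\\ ts&ts&\Delta&\Delta\\ \Delta&\Delta&ts&ts\end{matrix}
\qquad
\begin{matrix}1&t&ts&\Delta\\ t&t&ts&\Delta\\ st&\underline{st}&\Delta&ts\\ \Delta&\Delta&\Delta&ts\end{matrix}
\qquad
\begin{matrix}1&t&ts&\Delta\\ s&\underline{st}&\Delta&\Delta\\ ts&\Delta&\Delta&\Delta\\ \Delta&\Delta&\Delta&ts\end{matrix}
\qquad
\begin{matrix}1&s&\underline{st}&\Delta\\ t&ts&\Delta&\Delta\\ \underline{st}&\Delta&ts&ts\\ \Delta&\Delta&ts&ts\end{matrix}
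$$
The first column and row record $\mathbf a$ and $\mathbf b$. The squares whose upper left corner is underlined contribute $\zeta$. Every other square belongs to a double coset where \eqref{eq:Flat} holds, and none involves $F^{\tau\tau\tau}_\tau$, so it contributes $1$. Thus \eqref{eq:RankOne} reads $\zeta=\zeta^2$ or $\zeta^2=\zeta^3$, and $\zeta=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Unique}}

Let $\cE$ be the monoidal category of linear endofunctors of $\cC$ equipped with a module structure for each of the right $\Fib$-actions $\iota_r$. A morphism in $\cE$ is determined by its component at $1$, so the tensor functor $\cC\to\cE$ given by $a\mapsto a\otimes-$ is fully faithful. Its essential image consists of the direct sums of composites of the functors $T_s\otimes-$. In a flat gauge, the right actions and the module functors $T_s\otimes-$ are given by matrices which depend only on $W$. This proves existence.

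Now let $\Phi$ be a tensor autoequivalence which fixes every simple object up to isomorphism. The unique monoidal isomorphisms $\Phi\circ\iota_s\cong\iota_s$ give isomorphisms $\Phi(T_{r_1}\cdots T_{r_k})\cong T_{r_1}\cdots T_{r_k}$ for all words, compatible with concatenation. They are natural with respect to morphisms from $\Fib$ and with respect to crossings. Every braid move is realized by a crossing, so these morphisms and the inverses of crossings suffice to decompose any word into chosen reduced words. Hence they generate all morphisms between words, and $\Phi\cong\id$ as tensor functors. Finally, a monoidal automorphism of $\id_\cC$ is trivial on each $T_s$, and thus everywhere. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harish-Chandra induction for Drinfeld centers}\label{sec:HC}

\subsection{Restriction, induction, and bimodules}

Let $\cA\subseteq\cC$ be a fusion subcategory. As an $\cA$--$\cA$ bimodule, $\cC=\cA\oplus\cA^\perp$, where $\cA^\perp$ is spanned by the remaining simple objects. So for $X\in Z(\cC)$, the half-braiding with $\cA$ preserves the largest summand of $X$ which lies in $\cA$.

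\begin{defn}
We denote this summand by $\Res X\in Z(\cA)$. The two-sided adjoint of $\Res$ is $\Ind:Z(\cA)\to Z(\cC)$.
\end{defn}

Restriction is clearly transitive, and hence so is induction.

Suppose $\cM$ is a finitely semisimple $\cA$--$\cB$ bimodule, $X\in Z(\cA)$, and $Y\in Z(\cB)$. As in \cite[\S5]{ENO10}, $X\triangleright-$ and $-\triangleleft Y$ are bimodule endofunctors of $\cM$. We write $\langle X,Y\rangle_\cM$ for the dimension of the space of bimodule natural transformations between them. The direction does not matter, since bimodule endofunctors form a semisimple category. For the regular bimodule, $\langle X,Y\rangle_\cC=\langle X,Y\rangle$.

\begin{lem}\label{lem:Pairing}
Let $\cA\subseteq\cC$ and $Y\in Z(\cB)$. The following statements and their mirror images hold.
\begin{enumerate}
\item If $\cM$ is a $\cC$--$\cB$ bimodule and $X\in Z(\cA)$, then $\langle X,Y\rangle_{{}_\cA\cM}=\langle\Ind X,Y\rangle_\cM$.
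\item If $\cM$ is an $\cA$--$\cB$ bimodule and $X\in Z(\cC)$, then $\langle X,Y\rangle_{\cC\boxtimes_\cA\cM}=\langle\Res X,Y\rangle_\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $\cE$ be the category of right $\cB$-module endofunctors of $\cM$, and let $Q$ be the right adjoint of the action functor $\cC\to\cE$. As $\cC$ is rigid, this is an adjunction of $\cC$--$\cC$ bimodule functors. It therefore lifts to an adjunction between $Z_\cA(\cC)$ and $Z_\cA(\cE)$, and the latter is the category of $\cA$--$\cB$ bimodule endofunctors of $\cM$. The same holds with $\cC$ in place of $\cA$. Thus $Y':=Q(-\triangleleft Y)$ lies in $Z(\cC)$, and
$$
\langle X,Y\rangle_{{}_\cA\cM}=\dim Z_\cA(\cC)(X\to Y')=\langle X,\Res Y'\rangle=\langle\Ind X,Y'\rangle=\langle\Ind X,Y\rangle_\cM.
$$

For (2), a $\cC$--$\cB$ bimodule transformation on $\cC\boxtimes_\cA\cM$ is the same as an $\cA$--$\cB$ bimodule transformation between the restrictions to $\cM$. We have $\cC\boxtimes_\cA\cM=\cM\oplus(\cA^\perp\boxtimes_\cA\cM)$. The restriction of $-\triangleleft Y$ lands in the first summand, and the component of $X\triangleright-$ in that summand is $\Res X\triangleright-$.
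\end{proof}

\subsection{The Mackey formula}

Now let $\cC$ be a Fibonacci--Hecke category, and write $\Res_J,\Ind_J$ for the functors attached to $\cC_J$. Let $W^J$ be the set of shortest representatives of the cosets $xW_J$. Then $\cC$ is a free right $\cC_J$-module on $\{T_x\}_{x\in W^J}$.

\begin{lem}\label{lem:Underlying}
For $Y\in Z(\cC_J)$, we have $\Forget(\Ind_JY)\cong\bigoplus_{x\in W^J}T_xYT_x^*$. In particular,
$$
\frac{\dim(\Ind_JY)}{\dim(\cC)}=\frac{\dim(Y)}{\dim(\cC_J)}.
$$
\end{lem}
\begin{proof}
Take $\cM=\cC$ as a $\cC$--$\cC_J$ bimodule, and let $Y'$ be as in the previous proof. For $X\in Z(\cC)$, we have $\langle X,Y'\rangle=\langle X,Y\rangle_\cM=\langle\Res_JX,Y\rangle$ by Lemma \ref{lem:Pairing}(2), so $Y'\cong\Ind_JY$. For $a\in\cC$, the space $\cC(a\to Y')$ consists of the right module transformations $a\otimes-\Rightarrow-\otimes Y$. By freeness, this is $\bigoplus_x\cC(aT_x\to T_xY)$. The last formula holds because $\sum_{x\in W^J}q^{\ell(x)}=\dim(\cC)/\dim(\cC_J)$.
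\end{proof}

Suppose $J,K\subseteq S$ and $x$ is shortest in $W_JxW_K$. Put $J_x:=J\cap xKx^{-1}$ and $K_x:=x^{-1}J_xx$. The coset $W_{J_x}x=xW_{K_x}$ spans a $\cC_{J_x}$--$\cC_{K_x}$ bimodule $\cM_x$ which is free on $T_x$ on each side. It therefore comes from a tensor equivalence $\Ad_x:\cC_{K_x}\to\cC_{J_x}$, which sends $T_w$ to $T_{xwx^{-1}}$.

\begin{prop}\label{prop:Mackey}
For $X\in Z(\cC_J)$ and $Y\in Z(\cC_K)$,
$$
\langle\Ind_JX,\Ind_KY\rangle=\sum_x\langle\Res_{J_x}X,\Ad_x\Res_{K_x}Y\rangle,
$$
where $x$ runs over the shortest representatives of $W_J\backslash W/W_K$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:Pairing}(1) on both sides, the left hand side is the pairing of $X$ and $Y$ for $\cC$ viewed as a $\cC_J$--$\cC_K$ bimodule. This bimodule is a direct sum over double cosets. Each element of $W_JxW_K$ is uniquely a product $yzy'$ with $y\in W_J$ shortest in $yW_{J_x}$, $z\in W_{J_x}x$, and $y'\in W_K$ shortest in $W_{K_x}y'$, and the lengths add. Hence the tensor product functor
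$$
\cC_J\boxtimes_{\cC_{J_x}}\cM_x\boxtimes_{\cC_{K_x}}\cC_K\longrightarrow\cC
$$
maps the simple objects bijectively onto those of the double coset, and is an equivalence onto that summand. Now apply Lemma \ref{lem:Pairing}(2) on both sides.
\end{proof}

\subsection{The Hopf algebra}

Fix a Fibonacci--Hecke category $\cC_n$ of type $\fS_n$ for each $n$, with $\cC_0=\cC_1=\Vec$. By Proposition \ref{prop:Unique}, the parabolic subcategory for $\fS_{a_1}\times\cdots\times\fS_{a_k}$ is equivalent to $\cC_{a_1}\boxtimes\cdots\boxtimes\cC_{a_k}$, and every diagram of such label preserving equivalences commutes up to isomorphism. Set $R_n:=K_0(Z(\cC_n))$. For $X\in Z(\cC_a)$ and $Y\in Z(\cC_b)$, define
$$
X\cdot Y:=\Ind(X\boxtimes Y)\in R_{a+b}.
$$

\begin{cor}\label{cor:PSH}
With the basis of simple objects, $R=\bigoplus_nR_n$ is a PSH-algebra.
\end{cor}
\begin{proof}
The product is associative by transitivity of induction, it is positive, and its adjoint $m^*$ is the sum of the restrictions. Double cosets of $\fS_a\times\fS_b$ and $\fS_{a'}\times\fS_{b'}$ correspond to non-negative integers $i,j,k,l$ with $(i+j,k+l)=(a,b)$ and $(i+k,j+l)=(a',b')$. The shortest representative $x$ exchanges the two middle blocks. By Proposition \ref{prop:Unique}, $\Ad_x$ is isomorphic to the flip
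$$
\cC_i\boxtimes\cC_k\boxtimes\cC_j\boxtimes\cC_l\longrightarrow\cC_i\boxtimes\cC_j\boxtimes\cC_k\boxtimes\cC_l.
$$
So Proposition \ref{prop:Mackey} says that $\langle X\cdot Y,X'\cdot Y'\rangle=\langle m^*(X)m^*(Y),X'\otimes Y'\rangle$. That is, $m^*$ is multiplicative.
\end{proof}

\begin{defn}
For $d\geq1$, a simple object of $Z(\cC_d)$ is \emph{cuspidal} if it is primitive in $R$. Equivalently, its underlying object contains no $T_w$ with $w$ in a proper parabolic subgroup $W_J$. We denote the set of cuspidal objects by $\cP_d$.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gelfand--Graev object}\label{sec:GG}

Let $s_i=(i,i+1)$ and $c=c_n:=s_1\cdots s_{n-1}$, so that $c(i)=i+1$ modulo $n$.

\begin{defn}
The \emph{Gelfand--Graev object} is $g_n:=I(T_c)\in Z(\cC_n)$, with $g_0:=1$. For $X\in R_n$, we put $\gamma(X):=\langle g_n,X\rangle$, the multiplicity of $T_c$ in $\Forget(X)$.
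\end{defn}

\subsection{Fusion with the Coxeter element}

A composition $\alpha$ of $n$ cuts $\{1,\dots,n\}$ into consecutive \emph{blocks}. Let $c_\alpha$ be obtained from the word $c$ by deleting each letter $s_i$ which joins two blocks. It is a product of one cycle on each block.

\begin{lem}\label{lem:Coxeter}
Let $x\in\fS_n$.
\begin{enumerate}
\item $T_cT_x\cong\bigoplus_\alpha T_{c_\alpha x}$, summed over those $\alpha$ for which $x^{-1}$ is decreasing on the set of last elements of the blocks.
\item $T_xT_c\cong\bigoplus_\beta T_{xc_\beta}$, summed over those $\beta$ for which $x$ is decreasing on the set of first elements of the blocks.
\end{enumerate}
Both sums are multiplicity free.
\end{lem}
\begin{proof}
For (1), multiply on the left by $T_{s_{n-1}},\dots,T_{s_1}$ in turn. By \eqref{eq:FusionRules}, we may always apply $s_i$ to the current element $y$, and we may instead skip it exactly when $y^{-1}(i)>y^{-1}(i+1)$. The product of the letters applied so far fixes $i$, and it sends the last element $j$ of the block beginning at $i+1$ to $i+1$. So the condition is $x^{-1}(i)>x^{-1}(j)$. The proof of (2) is the mirror image. The $c_\alpha$ are pairwise distinct.
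\end{proof}

\begin{lem}\label{lem:Multiplicative}
The map $\gamma:R\to\bbZ$ is a ring homomorphism.
\end{lem}
\begin{proof}
Let $W_J=\fS_a\times\fS_b$ with $a,b>0$, and let $Y\in Z(\cC_J)$. By Lemma \ref{lem:Underlying},
$$
\gamma(\Ind_JY)=\sum_{x\in W^J}\dim\cC_{a+b}(T_cT_x\to T_xY).
$$
A summand $T_{c_\alpha x}$ of $T_cT_x$ can contribute only if $c_\alpha x\in xW_J$, which means that $A:=x\{1,\dots,a\}$ is a union of blocks of $\alpha$. The function $x^{-1}$ increases on $A$ and on its complement, and it takes its smallest values on $A$. So the condition in Lemma \ref{lem:Coxeter}(1) holds exactly when $A$ and its complement are single blocks and $A$ comes second. This determines both $x$ and $\alpha=(b,a)$, and $x^{-1}c_\alpha x=c_{(a,b)}$. Thus $\gamma(\Ind_JY)$ is the multiplicity of $T_{c_a}\boxtimes T_{c_b}$ in $Y$.
\end{proof}

\subsection{Multiplicity one}

\begin{thm}\label{thm:MultiplicityOne}
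The algebra $\End(g_n)$ is commutative, and
$$
\sum_{n\geq0}\dim\End(g_n)\,t^n=\frac{(1-t)^2}{1-3t+t^2}.
$$
In particular, $\gamma(X)\in\{0,1\}$ for every simple object $X$.
\end{thm}
\begin{proof}
We may assume $n\geq2$, and we write $\cC=\cC_n$. Up to reversing the product, $\End(I(T_c))$ is the corner
$$
A=\bigoplus_{x\in\fS_n}\cC(T_xT_c\to T_cT_x)
$$
of the tube algebra \cite{Izu00,Mug03}. The product of $f$ in component $a$ and $f'$ in component $a'$ is $(f\otimes\id_{a'})\circ(\id_a\otimes f')$ in component $aa'$, which is then decomposed into simple objects. Let $w_0$ be the longest element of $\fS_n$.

\medskip\noindent\underline{Step 1:}
The algebra $A$ has the stated dimension. It has a basis of morphisms $T_xT_c\to T_v\to T_cT_x$ in which $(w_0x)^2=(w_0v)^2=1$.

\smallskip
By Lemma \ref{lem:Coxeter}, there is one basis vector for each triple $(x,\alpha,\beta)$ which satisfies $v:=c_\alpha x=xc_\beta$ and both monotonicity conditions. As $x$ conjugates $c_\beta$ to $c_\alpha$, it maps the blocks of $\beta$ onto the blocks of $\alpha$. Either monotonicity condition then says that $x$ reverses the order of the blocks. So $\beta$ is the reverse of $\alpha$, and on each block, $x$ is an arbitrary power of the cycle followed by a translation. There are $\prod_i\alpha_i$ such $x$ for each $\alpha$, and
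$$
\sum_\alpha t^{|\alpha|}\prod_i\alpha_i=\Big(1-\frac{t}{(1-t)^2}\Big)^{-1}=\frac{(1-t)^2}{1-3t+t^2}.
$$
The permutation $w_0x$ preserves each block of $\beta$. It acts there by $i\mapsto\text{const}-i$ modulo the size of the block, so its square is $1$. The permutations $v=xc_\beta$ and $c$ have the same form as $x$.

\medskip
By Proposition \ref{prop:Unique}, $\cC$ has a tensor autoequivalence $\sigma$ with $\sigma(T_w)\cong T_{w_0ww_0}$. The uniqueness statements there make it an action of $\bbZ/2$. Let $\widehat\cC:=\cC\rtimes\bbZ/2$, which is pseudo-unitary. Its invertible object $\sigma$ generates a copy of $\Vec(\bbZ/2)$, and so has second Frobenius--Schur indicator $1$. For $y=x\sigma\in\fS_n\rtimes\langle\sigma\rangle$, put $T_y:=T_x\sigma$ and $\ell(y):=\ell(x)$. Then $T_y$ is self-dual if and only if $y^2=1$, that is, $(w_0x)^2=1$.

\medskip\noindent\underline{Step 2:}
Every self-dual object $T_y$ with $y=x\sigma$ has indicator $1$.

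\smallskip
We induct on $\ell(y)$, starting from $y=\sigma$. Choose $s$ with $sy<y$. Since $y=y^{-1}$, we also have $ys<y$. If $sy\neq ys$, put $z:=sys$; then $\ell(z)=\ell(y)-2$ and $T_sT_zT_s\cong T_y$. If $sy=ys$, put $z:=sy$; then $T_sT_zT_s\cong T_z\oplus T_y$. In both cases $z^2=1$, so $T_z$ carries a symmetric non-degenerate pairing by induction. Hence so does $T_sT_zT_s^*$. This pairing restricts non-degenerately to the self-dual summand $T_y$, as it has multiplicity one.

\medskip\noindent\underline{Step 3:}
The identity map of $A$ is an anti-automorphism.

\smallskip
Put $Y:=T_c\sigma$, and fix symmetric self-dualities on $Y$ and $\sigma$. Writing $T_x=U\sigma$ and cancelling the last $\sigma$, we have
$$
A\cong\bigoplus_U\widehat\cC(U\sigma Y\to Y\sigma U),
\qquad\qquad
f\cdot f'=(f\otimes\id_{\sigma U'})\circ(\id_{U\sigma}\otimes f'),
$$
where $U$ runs over the simple objects of $\cC\sigma$, and $f\cdot f'$ lies in component $U\sigma U'$. Rotation through $180^\circ$ takes $f$ to a morphism $f^\vee:U^*\sigma Y\to Y\sigma U^*$. Rotation reverses both composition and tensor product, so $(f\cdot f')^\vee=f'^\vee\cdot f^\vee$.

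By Steps 1 and 2, each basis vector factors as $U\sigma Y\to V\to Y\sigma U$, where $U$ and $V=T_v\sigma$ are symmetrically self-dual. Since $U,V,Y,\sigma$ all have indicator $1$, rotation is an involution which exchanges the one dimensional spaces $\widehat\cC(V\to Y\sigma U)$ and $\widehat\cC(U\sigma Y\to V)$. Thus the basis vector is a multiple of $j\circ j^\vee$ for some $j$, and $(j\circ j^\vee)^\vee=j\circ j^\vee$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of the simple objects}\label{sec:Classification}

For $X\in R_n$, define $\delta(X):=\dim(X)/\dim(\cC_n)$. By Lemma \ref{lem:Underlying}, $\delta$ is a ring homomorphism from $R$ to the real numbers. The next lemma compares it with $\gamma$.

\begin{lem}\label{lem:Primitive}
For each $n\geq1$, there is a constant $\delta_n$ such that $\delta(p)=\delta_n\gamma(p)$ for all primitive $p\in R_n$. Moreover, $\gamma(\pi)=1$ for every cuspidal object $\pi$.
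\end{lem}
\begin{proof}
The class $\Forget(p)$ is central in the Hecke algebra $K_0(\cC_n)\otimes\bbC$. By Frobenius reciprocity, $T_w\mapsto\langle T_w,\Forget(p)\rangle$ is therefore a trace. Modulo commutators, each $T_w$ is a linear combination of the $T_{c_\alpha}$ \cite[Ex.~3.1.16 and Thm.~8.2.3]{GP00}. As $p$ is primitive, our trace vanishes on $T_{c_\alpha}$ unless $\alpha=(n)$, where its value is $\gamma(p)$. Thus every multiplicity $\langle T_w,\Forget(p)\rangle$ is $\gamma(p)$ times a constant which does not depend on $p$. This proves the first claim. A cuspidal object has $\delta(\pi)>0$, so $\gamma(\pi)\neq0$, and $\gamma(\pi)=1$ by Theorem \ref{thm:MultiplicityOne}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hopf}]
Corollary \ref{cor:PSH} and Theorem \ref{thm:Zelevinsky} give $R\cong\bigotimes_\pi\Lambda$. Fix $\pi$, and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. By Lemmas \ref{lem:Multiplicative} and \ref{lem:Primitive},
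$$
1=\gamma(\pi^k)=\sum_{|\lambda|=k}f^\lambda\gamma(s^\pi_\lambda).
$$
So exactly one $\lambda$ of each size has $\gamma(s_\lambda^\pi)\neq0$, and it is a row or a column. By Pieri's rule, each of these partitions contains the previous one. We normalize the isomorphism by requiring that they all be rows. Since $\gamma$ is multiplicative and $g_n=\sum_X\gamma(X)X$, we obtain
\begin{equation}\label{eq:GG}
\sum_{n\geq0}g_nt^n=\prod_{\pi\in\cP}\sum_{k\geq0}s^\pi_{(k)}t^{k|\pi|}=\exp\sum_{\pi,k}\frac{p^\pi_k}{k}\,t^{k|\pi|}.
\end{equation}
This is the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The bijection in (1) is part of Theorem \ref{thm:Hopf}. Counting the simple summands of $g_n$ by \eqref{eq:GG} and by Theorem \ref{thm:MultiplicityOne} gives
$$
\prod_{\pi\in\cP}\frac1{1-t^{|\pi|}}=\frac{(1-t)^2}{1-3t+t^2}=\frac{(1-t)^2}{(1-qt)(1-q^{-1}t)}.
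$$
Taking logarithms gives \eqref{eq:Count}, whose right hand side equals $\{m\}^2$. The generating function for the ranks is $\prod_k\prod_\pi(1-t^{k|\pi|})^{-1}$, which is the stated product.

We now compute dimensions. On each factor $\Lambda$, the homomorphism $\gamma$ is evaluation at $(1,0,0,\dots)$, so $\gamma(p_k^\pi)=1$. By Lemma \ref{lem:Primitive}, $\delta(p_k^\pi)=\delta_n$ whenever $k|\pi|=n$. On the other hand, Lemma \ref{lem:Underlying} and its proof for $J=\emptyset$, or the standard formula for $I$, give $\delta(g_n)=\dim(T_c)=\varphi^{n-1}$ for $n\geq1$. Applying $\delta$ to \eqref{eq:GG} and using \eqref{eq:Count}, we get
$$
\exp\sum_{n\geq1}\{n\}^2\delta_n\frac{t^n}{n}=1+\frac{t}{1-\varphi t}=\frac{1-\varphi^{-1}t}{1-\varphi t}=\exp\sum_{n\geq1}\{n\}\frac{t^n}{n}.
$$
Therefore
\begin{equation}\label{eq:DeltaPowerSum}
\delta(p_k^\pi)=\frac1{\{n\}}=\frac{\varphi^n}{q^n-1}\qquad\qquad\text{whenever }k|\pi|=n.
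\end{equation}
Put $z:=q^{|\pi|}$. Up to the factor $\varphi^n$, this is the value of $p_k$ at $(z^{-1},z^{-2},\dots)$. By the hook formula \cite[I.3, Ex.~2]{Mac95},
$$
\delta(s_\lambda^\pi)=\varphi^{|\pi||\lambda|}\,s_\lambda(z^{-1},z^{-2},\dots)=\varphi^{|\pi||\lambda|}\,\frac{z^{b(\lambda)}}{\prod_{x\in\lambda}(z^{h(x)}-1)}.
$$
Finally, $q-1=\varphi$, so $\varphi^n\dim(\cC_n)=(q-1)^n\sum_wq^{\ell(w)}=\prod_{i=1}^n(q^i-1)$. Multiplying over $\pi$ gives \eqref{eq:Green}.
\end{proof}

\begin{remark}
The proof also determines the forgetful functor on Grothendieck groups. By adjunction, the multiplicity of $T_{c_\alpha}$ in $\Forget(X)$ is $\langle g_{\alpha_1}\cdots g_{\alpha_k},X\rangle$, which is computed by \eqref{eq:GG} and Pieri's rule. The multiplicity of any other $T_w$ follows from the trace property used in Lemma \ref{lem:Primitive}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
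\section{Examples}\label{sec:Examples}

The first values given by Theorem \ref{thm:Main} are as follows.
$$
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline
q^n+q^{-n}-2&1&5&16&45&121&320\\
|\cP_n|&1&2&5&10&24&50\\
\operatorname{rank}Z(\cC_n)&1&4&10&29&72&200
\end{array}
$$

\begin{example}
For $n=2$, there are unipotent objects of dimensions $1$ and $q$, and two cuspidal objects of dimension $q-1=\varphi$. This agrees with $Z(\Fib)\cong\Fib\boxtimes\Fib^{\rm rev}$, where the cuspidal objects are $\tau\boxtimes1$ and $1\boxtimes\tau$.
\end{example}

\begin{example}
For $n=3$, the unipotent objects have dimensions $1$, $q+q^2$, and $q^3$. There are two objects $u\cdot\pi$ with $|\pi|=2$, of dimension $q^3-1=8+4\sqrt5$, and five cuspidal objects of dimension $(q-1)(q^2-1)=5+2\sqrt5$.
\end{example}

\begin{example}
For $n=4$, the 29 simple objects are listed below, where $\pi\neq\pi'$ lie in $\cP_2$.
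$$
\begin{array}{l|c|l}
\text{support of }\bl&\text{number}&\text{dimensions}\\\hline
u&5&1,\ \ q+q^2+q^3,\ \ q^2+q^4,\ \ q^3+q^4+q^5,\ \ q^6\\
u,\pi&2+2&(q^2+1)(q^3-1),\ \ q(q^2+1)(q^3-1)\\
\pi&2+2&(q-1)(q^3-1),\ \ q^2(q-1)(q^3-1)\\
\pi,\pi'&1&(q-1)(q^2+1)(q^3-1)\\
u\text{ and an element of }\cP_3&5&(q^2-1)(q^4-1)\\
\text{an element of }\cP_4&10&(q-1)(q^2-1)(q^3-1)
\end{array}
$$
The squares of these dimensions sum to $\dim(\cC_4)^2\approx1159188.8$, as they must.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: modular data}\label{sec:Modular}

We normalize the $S$-matrix of $Z(\cC_n)$ to be unitary, so that $\sS_{1,X}=\delta(X)$, and we let $\sT$ be the diagonal matrix of twists.

Let $\cA\subseteq\cC$ be pseudo-unitary fusion categories. By \cite[Thm.~4.10]{DMNO13} and its proof, $B:=\Ind(1)$ is a connected \'etale algebra in $Z(\cC)$. Its category of modules is $Z_\cA(\cC)$, its local modules form $Z(\cA)$, and $\Ind$ is the functor which forgets the module structure. In the language of \cite{JMPP}, $Z_\cA(\cC)$ is an invertible 1-morphism between $Z(\cC)$ and $Z(\cA)$. By \cite[\S4]{KO02}, forgetting the module structure on local modules intertwines the normalized $S$-matrices and the twists.

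\begin{proof}[Proof of Theorem \ref{thm:Modular}]
By the preceding paragraph, $\sS$ and $\sT$ are algebra automorphisms of $R\otimes\bbC$. They are unitary, so they also preserve $m^*$. Hence they preserve the spaces $P_n$ of primitive elements, which generate $R\otimes\bbC$. Since $X_\bl$ is a summand of $\prod_\pi\pi^{|\bl(\pi)|}$, we obtain (1).

For (2), the unipotent objects are the summands of $I(1)=u^n$, that is, the $s^u_\lambda$ with $|\lambda|=n$. The unit $1_n$ of $Z(\cC_n)$ occurs once in $I(1)$, and $\gamma(1_n)=0$ for $n\geq2$. Hence $1_n=s^u_{(1^n)}$, and
$$
\sum_n1_nt^n=\exp\sum_n(-1)^{n-1}\frac{p^u_n}{n}t^n.
$$
Now $\sS1_n=\sum_X\delta(X)X$. By the Cauchy identity and \eqref{eq:DeltaPowerSum},
$$
\sum_n(\sS1_n)t^n=\exp\sum_{\pi,k}\frac{\delta(p_k^\pi)\,p_k^\pi}{k}t^{k|\pi|}=\exp\sum_n\frac{t^n}{n\{n\}}\sum_{k|\pi|=n}|\pi|\,p_k^\pi.
$$
Comparing logarithms gives the formula for $\sS p_n^u$. Each $s^u_\lambda$ is a polynomial in the $p^u_n$, so this determines $\sS s^u_\lambda$.

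For (3), let $\nu_m(T_c)$ be the $m$-th Frobenius--Schur indicator, which is the trace of a rotation of finite order on $\cC_n(1\to T_c^{\otimes m})$. By \cite[Thm.~4.1]{NS07}, it equals $\delta(\sT^mg_n)$. Applying $\delta\circ\sT^m$ to \eqref{eq:GG}, we get
\begin{equation}\label{eq:LFunction}
1+\sum_{n\geq1}\nu_m(T_{c_n})t^n=\exp\sum_{n\geq1}\frac{t^n}{n\{n\}}\sum_{k|\pi|=n}|\pi|\,\theta_\pi^{km}.
\end{equation}
We claim that $\cC_n(1\to T_c^{\otimes m})=0$ when $n>m$. Suppose $x(1)=i<n$, and $T_{c_\alpha x}$ is a summand of $T_cT_x$. If $i$ were the last element of a block, then Lemma \ref{lem:Coxeter}(1) would give $1=x^{-1}(i)>x^{-1}(n)$, which is impossible. So $c_\alpha x(1)=i+1$. By induction, every summand $T_x$ of $T_c^{\otimes m}$ has $x(1)=m+1$, which proves the claim.

Thus the left hand side of \eqref{eq:LFunction} is a polynomial of degree at most $m$ with algebraic integer coefficients and constant term $1$. Write it as $\prod_{j=1}^m(1+a_jt)$ and take logarithms.
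\end{proof}

\begin{example}
For $m=1$, the polynomial is $1+t$, so
$$
\sum_{k|\pi|=n}|\pi|\,\theta_\pi^k=(-1)^{n-1}\sqrt{q^n+q^{-n}-2}.
$$
For $n=2$, this reads $1+2e^{4\pi i/5}+2e^{-4\pi i/5}=-\sqrt5$.
\end{example}

\begin{remark}\label{rem:Weil}
The sum in this example has $|\bbZ[\varphi]/(q^n-1)|$ terms counted with multiplicity, and it has the absolute value of a quadratic Gauss sum. We expect that $\cP_n$ is the set of orbits of size $n$ for multiplication by $q$ on $\bbZ[\varphi]/(q^n-1)$, and that, up to signs, $P_n$ is the $q$-invariant part of the Weil representation of a quadratic form on this group. Equation \eqref{eq:Count} and Theorem \ref{thm:Modular} are consistent with this, but we have not proved it. It would be a higher rank analogue of the conjecture of Evans and Gannon on Haagerup--Izumi centers \cite{EG11}, which was proved in \cite{GSY26}.
\end{remark}

\end{document}
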